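# The genera of abelian surface links

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface link in $S^4$ is *abelian* if its complement has abelian fundamental group. Ito and Nakamura proved that an abelian surface link with $n$ components has total genus at least $n(n-1)/4$. They constructed examples of about twice this genus and asked whether the bound is sharp. We determine exactly which sequences occur as the genera of the components of an abelian surface link. In particular, the least total genus is $\lceil n(n-1)/4\rceil$ for every $n\neq4$, and it is $4$ for $n=4$. There are five disjoint smooth tori in $S^4$ whose complement has fundamental group $\mathbb Z^5$.

## 1. Introduction

A *surface link* $S=\Sigma_1\sqcup\dots\sqcup\Sigma_n$ is a closed oriented surface smoothly embedded in the standard $S^4$. Its *total genus* $g(S)$ is the sum of the genera of its components. It is *abelian* if $\pi_1(S^4\setminus S)$ is abelian, and hence isomorphic to $\mathbb Z^n$. Let $\gamma(n)$ be the least total genus of an abelian surface link with $n$ components.

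### Previous results

There is no abelian link of two or more spheres (see Hillman [4, Chapter 3]). The Hopf 2-links with beads of Carter, Kamada, Saito and Satoh [2] give $\gamma(3)\le2$. Nakamura [9] constructed abelian links of three and of four tori. Ito and Nakamura [5] proved that every abelian surface link satisfies
$$4g(S)\ge n(n-1), \tag{1}$$
and that $\gamma(n)\le (n^2-3n+4)/2$ for $n>4$. The published version of [5] claimed strict inequality in (1), and an erratum corrected this.

Applying (1) to sublinks, they showed that an abelian surface link has at most $4g+1$ components of genus $g$, and so at most five tori. They asked whether (1) is best possible. They singled out as the first open case the existence of a four-component abelian surface link of total genus three. To my knowledge these bounds have not been improved.

### New results

**Theorem A.** Let $0\le g_1\le\dots\le g_n$ be integers. There is an abelian surface link whose components have genera $g_1,\dots,g_n$ if and only if, for every $k$ with $2\le k\le n$,
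$$4(g_1+\dots+g_k)\ge k(k-1),\quad\text{with strict inequality if } g_1=0 .$$

**Corollary B.**

1. $\gamma(n)=\lceil n(n-1)/4\rceil$ for all $n\ne4$, and $\gamma(4)=4$. In particular, no four-component abelian surface link has total genus three.
2. For $n\ge2$, equality in (1) is attained if and only if $n\ge5$ and $n\equiv0,1\pmod 4$.
3. There is an abelian link of $n$ surfaces of genus $g$ if and only if $n\le4g+1$. In particular, there is an abelian link of five tori.

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| previously known range | 3–4 | 5–7 | 8–11 | 11–16 | 14–22 | 18–29 | 23–37 |
| $\gamma(n)$ | 4 | 5 | 8 | 11 | 14 | 18 | 23 |

The necessity of the non-strict inequalities in Theorem A is due to Ito and Nakamura. The strict inequalities and the sufficiency are new.

To attain (1), each handle of the surface must account for two commutation relations. We achieve this with iterated rim tori. An iteration that starts from an unknotted sphere wastes one relation. When there is no sphere component, we avoid this loss by nesting five rim tori cyclically, each around the next. The resulting ambient manifold is $S^1\times S^3$, and one surgery turns it into $S^4$.

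Rim tori are familiar from the work of Fintushel and Stern [3]. Realizing many commutators by efficient geometric pieces is also the strategy in Kirk and Livingston's work [6] on closed 4-manifolds with group $\mathbb Z^n$.

Section 2 proves necessity. Section 3 builds an abelian link from a combinatorial object that we call a scheme. Sections 4 and 5 construct the schemes. Section 6 gives the corresponding classification for ribbon links.

### Three standard operations

Deleting a component replaces the link group by a quotient, so sublinks of abelian links are abelian. Connected sum with a standard torus raises the genus of one component by one and does not change the group. The third operation is tubing (compare Boyle [1]).

**Lemma 1.** Let $L$ be a surface link with group $\Pi$, and let $\mu,\mu'\in\Pi$ be positively oriented meridians. One can attach a tube to $L$, joining the corresponding components compatibly with their orientations, so that the new link has group $\Pi/\langle\!\langle\mu^{-1}\mu'\rangle\!\rangle$.

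*Proof.* The paths from the base point to the two meridians form an arc with ends on $L$, which we may take to be embedded. A small 4-ball neighbourhood $B$ of this arc meets $L$ in two trivial discs. The map $\pi_1(\partial B\setminus L)\to\pi_1(B\setminus L)$ is an isomorphism of free groups on $\mu,\mu'$. Hence the complement of $L\cup\operatorname{int}B$ has group $\Pi$.

Replace the two discs by an unknotted annulus with the same oriented boundary. Its complement in $B$ has infinite cyclic group, and $\mu,\mu'$ map to the same generator. Van Kampen's theorem gives the result. ∎

## 2. Necessity

**Proposition 2.** An abelian surface link with $n\ge2$ components satisfies $2g(S)\ge\binom n2$. If some component is a sphere, the inequality is strict.

*Proof.* Let $X$ be the exterior, and let $e_1,\dots,e_n\in H_1(X)$ be the classes of the meridians. The Thom isomorphism and the exact sequence of the pair $(S^4,X)$ give
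$$H_1(S)\cong H_3(S^4,X)\cong H_2(X).$$
Thus $H_2(X)$ is free of rank $2g(S)$. The isomorphism sends a curve $\delta\subset\Sigma_i$ to its *rim torus* $R_\delta$, the normal circle bundle of $\Sigma_i$ restricted to $\delta$.

By Hopf's theorem, the natural map $\Phi:H_2(X)\to H_2(\pi_1X)=\Lambda^2\mathbb Z^n$ is onto and kills spherical classes. This gives the non-strict inequality, as in [5]. The torus $R_\delta$ is the product of a meridian and a push-off of $\delta$, so
$$\Phi[R_\delta]=\pm\, e_i\wedge\sum_{j\ne i}\operatorname{lk}(\delta,\Sigma_j)\,e_j\qquad(\delta\subset\Sigma_i). \tag{2}$$

Suppose that $\Sigma_1$ is a sphere. Since $H_1(\Sigma_1)=0$ and $e_1\wedge e_2$ is in the image of $\Phi$, formula (2) gives a curve $\delta\subset\Sigma_2$ with $\operatorname{lk}(\delta,\Sigma_1)\ne0$. A parallel copy $\Sigma_1'\subset X$ of $\Sigma_1$ has the same linking number with $\delta$, and $\delta$ is disjoint from $X$. Hence $[\Sigma_1']\neq0$ in $H_2(X)$. This class is spherical, so $\ker\Phi\ne0$. Therefore $2g(S)>\binom n2$. ∎

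Applying Proposition 2 to the $k$ components of smallest genus proves the "only if" part of Theorem A.

## 3. From schemes to links

### 3.1. Schemes

Let $V$ be a finite totally ordered set of *vertices*, whose first elements we call $1,2,\dots$.

A *double handle* $(i;j,k)=(i;k,j)$, where $i,j,k$ are distinct vertices, consists of the two arcs $i\to j$ and $i\to k$. A *single handle* $(i;j)$ consists of the one arc $i\to j$. In both cases $i$ is the *owner* of the handle. The *head* of the arc $i\to j$ is $j$.

Consider a set of handles whose arcs use every edge of the complete graph on $V$ exactly once. The *base* of a double handle $c=(i;j,k)$ is the arc joining $j$ and $k$. The handle containing this arc is the *parent* of $c$, and $c$ is a *child* of that handle.

**Definition.** A *scheme* is such a set of handles, together with a choice of one *active* arc in each handle, satisfying (S1)–(S3) below. The other arc of a double handle is called *passive*.

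**(S1)** The scheme contains one of the following two *cores*.

- *Type 0:* the single handle $h_0=(2;1)$, on the vertices $1,2$.
- *Type 1:* the five handles $h_i=(i;i+1,i+2)$, on the vertices $1,\dots,5$ read modulo $5$. The active arc of $h_i$ is $i\to i+1$.

**(S2)** Every handle outside the core is double, and repeated passage to the parent leads from it into the core. Every vertex outside the core owns at least one handle.

**(S3)** If the base of $c$ is the passive arc of $h$, then the owner of $c$ is greater than the head of the active arc of $h$.

The *genus function* of a scheme assigns to each vertex the number of handles that it owns.

In the core of type 1, the base of $h_i$ is the active arc $i+1\to i+2$ of $h_{i+1}$. Each core is itself a scheme. Their genus functions are $(0,1)$ and $(1,1,1,1,1)$.

**Theorem 3.** If $g$ is the genus function of a scheme on $V$, there is an abelian surface link $\bigsqcup_{i\in V}\Sigma_i\subset S^4$ in which $\Sigma_i$ has genus $g(i)$.

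The proof occupies the rest of this section. We first construct a link with one torus for each handle. We then tube together the tori that have the same owner.

### 3.2. The blocks

For each handle $h$, take a copy $N_h$ of
$$N=\{z\in\mathbb C:|z|\le3\}\times S^1\times S^1 .$$
Use polar coordinates $(\rho,\theta)$ on the disc and angles $\alpha,\beta$ on the two circles. The *coordinate of the active arc* of $h$ is $\alpha$, and the *coordinate of the passive arc* is $\beta$. Let $T_h=\{\rho=0\}$ be the central torus.

The block $N_h$ contains an outer and an inner *shell*:
$$\{2\le\rho\le3\}=A^{\rm out}\times S^1_\theta\times S^1_\beta,\qquad A^{\rm out}=[2,3]\times S^1_\alpha,$$
$$\{1\le\rho\le2\}=A^{\rm in}\times S^1_\theta\times S^1_\alpha,\qquad A^{\rm in}=[1,2]\times S^1_\beta .$$

For each child $c$ of $h$, choose a closed disc $D_c$. It lies in the interior of $A^{\rm out}$ if the base of $c$ is passive, and in the interior of $A^{\rm in}$ if the base is active. Choose these discs pairwise disjoint, and disjoint from the radial segments at angle $0$.

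Write $c=(i;j,k)$ with base $j\to k$. Let $\omega\in\{\alpha,\beta\}$ be the coordinate of $j\to k$ in $N_h$. Define an embedding
$$\nu_c:N_c\xrightarrow{\ \cong\ }D_c\times S^1_\theta\times S^1_\omega\subset\operatorname{int}N_h$$
as a product map, by the following rules.

- The disc factor of $N_c$ maps diffeomorphically onto $D_c$.
- The coordinate of $i\to j$ maps to $\theta$.
- The coordinate of $i\to k$ maps to $\omega$.

Choose the map of discs so that $\nu_c$ preserves orientation. The torus $\nu_c(T_c)$ is a rim torus of $T_h$.

Remove from each $N_h$ the sets $\nu_c(\operatorname{int}N_c)$, where $c$ runs over the children of $h$. Glue the resulting pieces together by identifying $\partial N_c$ with $\nu_c(\partial N_c)$, using $\nu_c$, for every double handle $c$. In type 1 this gives a closed oriented smooth 4-manifold $M$.

In type 0, the result is $N_{h_0}$, because by (S2) every removed set has been filled in again. Write
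$$S^4=(D^2\times S^2)\cup(S^1\times B^3),$$
and let $U\subset\operatorname{int}B^3$ be an unknotted solid torus. Identify $N_{h_0}$ with $S^1\times U$, so that $\alpha$ is the coordinate on $S^1$ and the $\beta$-circle is the preferred longitude of $U$. Put $M=S^4$.

In both types, let $L\subset M$ be the union of the disjoint tori $T_h$. In type 0 we also include in $L$ the sphere $\{0\}\times S^2$, which we assign to the vertex $1$.

### 3.3. The ambient manifold in type 1

**Lemma 4.** In type 1, $M$ is diffeomorphic to $S^1\times S^3$.

*Proof.* Write $N_i=N_{h_i}$ and $\nu_i=\nu_{h_i}:N_i\to N_{i+1}$. By (S2), the blocks outside the core exactly fill the holes made for them. So $M$ is the cyclic union of the five pieces $N_{i+1}\setminus\nu_i(\operatorname{int}N_i)$. Equivalently, with $\varphi=\nu_5\nu_4\nu_3\nu_2\nu_1:N_1\to\operatorname{int}N_1$,
$$M=\bigl(N_1\setminus\varphi(\operatorname{int}N_1)\bigr)\big/\bigl(x\sim\varphi(x),\ x\in\partial N_1\bigr).$$

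We first show that $\varphi(N_1)$ lies in a ball. The base of $h_1$ is active, so
$$\nu_1(N_1)\subset\{\rho\le2,\ \beta\in J\}\subset N_2$$
for some closed interval $J\subset S^1$. Thus $\nu_1(N_1)$ lies in a closed tubular neighbourhood $W\cong S^1\times B^3$ of an $\alpha$-circle of $N_2$.

The embedding $\nu_2$ takes this circle to a $\theta$-circle of $N_3$, because $\alpha$ is the coordinate of $2\to3$ and the base of $h_2$ is $3\to4$. A $\theta$-circle bounds an embedded disc, so it lies in the interior of a smooth 4-ball. An ambient isotopy shrinks its tubular neighbourhood $\nu_2(W)$ into that ball. Hence $\nu_2(W)$ itself lies in the interior of a smooth 4-ball in $\operatorname{int}N_3$. Applying $\nu_5\nu_4\nu_3$, we obtain a smooth closed 4-ball $B\subset\operatorname{int}N_1$ with $\varphi(N_1)\subset\operatorname{int}B$.

Now $M$ is the union of $N_1\setminus\operatorname{int}B$ and $B\setminus\varphi(\operatorname{int}N_1)$. Replacing the first piece by its image under $\varphi$ gives
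$$M\cong\bigl(B\setminus\varphi(\operatorname{int}B)\bigr)\big/\bigl(x\sim\varphi(x),\ x\in\partial B\bigr).$$

The disc theorem [10] says that any two orientation-preserving embeddings of a closed 4-ball in the interior of a connected oriented 4-manifold differ by a diffeomorphism compactly supported in the interior. Identify $B$ with the unit ball. There is then a diffeomorphism $\psi$ of $B$, equal to the identity near $\partial B$, with $\psi\varphi(x)=x/2$ for all $x\in B$. Therefore
$$M\cong\{\tfrac12\le|x|\le1\}/(x\sim x/2)\cong S^1\times S^3. \qquad ∎$$

### 3.4. The group of $L$

The exterior $X$ of $L$ in $M$ is a union of pieces glued along 3-tori. The pieces are the shells with the children's blocks removed. Each is a product $P\times T^2$, where $P$ is an annulus with the open discs $\operatorname{int}D_c$ removed. In type 0 there is one further piece, $S^1\times(B^3\setminus\operatorname{int}U)$.

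Give each 3-torus $\{\rho=1\}$, $\{\rho=2\}$, $\{\rho=3\}$ the base point $\theta=\alpha=\beta=0$. In each $P\times\{(0,0)\}$ choose a tree as follows. It consists of the radial segment at angle $0$, together with arcs from the outer endpoint of this segment to the base points on the circles $\partial D_c$. The segment and the arcs are disjoint except at their common endpoint.

Let $\Gamma\subset X$ be the union of these trees. By (S1) and (S2), $\Gamma$ is a tree in type 0. In type 1 it is connected and has exactly one cycle.

In type 1 this cycle crosses the hypersurface $\partial N_{h_1}$ exactly once, so it generates $\pi_1(M)\cong\mathbb Z$. Perform surgery on a smooth circle in $\operatorname{int}X$ that is homotopic in $X$ to the cycle. Homotopic embedded circles in a 4-manifold are isotopic, so the circle is isotopic in $M\cong S^1\times S^3$ to $S^1\times\{\mathrm{pt}\}$. With the product framing, the surgery therefore yields the standard $S^4$. Its effect on $\pi_1(X)$ is to kill the cycle.

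In both types we now have a link $L\subset S^4$ with group
$$\Pi=\pi_1(X)/\langle\!\langle\pi_1(\Gamma)\rangle\!\rangle .$$
A loop based at any point of $\Gamma$ determines a well-defined element of $\Pi$. By van Kampen's theorem, the groups of the pieces generate $\Pi$.

Let $\mu_h\in\Pi$ be the $\theta$-circle through the base point of $\partial N_h$. Sliding it along the radial segments shows that it is a meridian of $T_h$. Orient $T_h$ so that $\mu_h$ is positive. For each arc $i\to k$ of $h$, let $\lambda_{ik}\in\Pi$ be the circle through the same base point in the direction of the coordinate of that arc. Let $K_h\le\Pi$ be the subgroup generated by those $\mu_c$ for which the base of $c$ is the passive arc of $h$.

In type 0, $\lambda_{21}$ is a meridian of the sphere, and we orient the sphere so that it is positive.

**Lemma 5.**

(a) The elements $\mu_h$ and $\lambda_{ik}$ generate $\Pi$.

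(b) If the arc $i\to k$ belongs to $h$, then $[\mu_h,\lambda_{ik}]=1$.

(c) Let $c=(i;j,k)$ have base $j\to k$ and parent $h$. Then $\lambda_{ij}=\mu_h$. If the base is passive, then $\lambda_{ik}=\lambda_{jk}$. If the base is active, then $\lambda_{ik}\in K_h\lambda_{jk}K_h$.

*Proof.* Part (b) holds because $\partial N_h$ is a 3-torus.

In the outer shell of $h$, the $\theta$-circle and the $\beta$-circle are product factors. Each therefore represents the same element at every point of the tree. With the definition of $\nu_c$, this proves (c) for a passive base.

In the planar surface $P\subset A^{\rm out}$, the outer boundary circle is a product, in some order, of the inner boundary circle and the elements $\mu_c^{\pm1}$ given by the removed discs. So if $j\to k$ is the active arc of $h$, the $\alpha$-circle at $\rho=2$ represents an element of $K_h\lambda_{jk}K_h$. In the inner shell, this circle and the $\theta$-circle are product factors. This proves (c) for an active base.

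The same description shows that the groups of the two shells of $h$ lie in the subgroup generated by the three coordinate circles of $\partial N_h$ and the elements $\mu_c$ for the children $c$ of $h$. In type 0, the group of the additional piece is generated by $\mu_{h_0}$ and $\lambda_{21}$, and the $\beta$-circle of $\partial N_{h_0}$ is trivial in it. This proves (a). ∎

### 3.5. Proof of Theorem 3

For each vertex $i$, use Lemma 1 to join the components of $L$ belonging to $i$, one at a time, identifying their chosen meridians. This gives a connected surface $\Sigma_i$ of genus $g(i)$. The group $G$ of $\bigsqcup_i\Sigma_i$ is a quotient of $\Pi$ in which all the $\mu_h$ with owner $i$ have a common image $x_i$. In type 0, $x_1$ is the image of $\lambda_{21}$.

Put $G_k=\langle x_l:l>k\rangle\le G$. We claim that, in $G$,
$$\lambda_{ik}\in G_k\,x_k\,G_k\qquad\text{for every arc } i\to k. \tag{3}$$

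This holds for the arc of the single handle. Suppose that $i\to k$ belongs to a double handle $(i;j,k)$ with parent $h$. There are two cases.

- The base is $k\to j$. Then Lemma 5(c) gives $\lambda_{ik}=\mu_h=x_k$, so (3) holds.
- The base is $j\to k$. Then $\lambda_{ik}\in G_k\lambda_{jk}G_k$. For a passive base this is immediate from Lemma 5(c). For an active base it follows because (S3) puts the image of $K_h$ inside $G_k$. So (3) for $j\to k$ implies (3) for $i\to k$.

The first case covers the active arcs of the core of type 1. The second case then covers its passive arcs. By (S2), the claim follows for all other arcs by induction on the number of steps needed to reach the core.

By (3) and Lemma 5(a), the $x_i$ generate $G$. Identify $V$ with $\{1,\dots,n\}$ by its order. We show that $x_i$ and $x_k$ commute, by downward induction on $i+k$.

We may assume that the arc joining $i$ and $k$ is $i\to k$. By the induction hypothesis, $x_i$ commutes with every $x_l$ with $l>k$, and hence with $G_k$. By Lemma 5(b), it commutes with $\lambda_{ik}$. By (3), it commutes with $x_k$. Thus $G$ is abelian. ∎

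Applied to the core of type 1, Theorem 3 already gives five tori in $S^4$ with group $\mathbb Z^5$.

## 4. Extending schemes

For a function $g$ on $V$ and a subset $I\subset V$, write $g(I)=\sum_{i\in I}g(i)$. We write $jk$ for the edge joining $j$ and $k$.

**Lemma 6.** Let $V=V'\sqcup Q$, with every vertex of $Q$ greater than every vertex of $V'$. Suppose we have a scheme on $V'$ and a list of new double handles such that:

(a) the list uses each edge meeting $Q$ exactly once and uses no other edge, and each vertex of $Q$ owns a handle;

(b) the base of each new handle belongs to the old scheme or to an earlier handle of the list;

(c) at most one arc of each new handle occurs as a base.

Then the old and new handles together form a scheme on $V$.

*Proof.* By (c), we can choose the active arc of each new handle so that its passive arc is not a base. Conditions (S1) and (S2) follow from (a) and (b). Condition (S3) needs checking only when a new handle has its base in an old handle. In that case its owner lies in $Q$, by (a), and so is greater than every old vertex. ∎

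**Lemma 7.** Each of the four sequences below is the genus function of a scheme on eight vertices.

*Proof.* Start with the core of type 1 and add $Q=\{p,q,r\}$. The genera are listed in the order $1,2,3,4,5,p,q,r$. Each list satisfies the conditions of Lemma 6. To help with checking (b) and (c), we record the new edges that occur as bases.

*Genera $(1,1,1,1,1,3,3,3)$, with new bases $q5,\ r1,\ p3$:*
$$(p;1,2),\ (p;3,4),\ (q;2,3),\ (q;4,5),\ (r;1,2),\ (r;4,5),\ (p;q,5),\ (q;r,1),\ (r;p,3).$$

*Genera $(1,1,1,1,2,2,3,3)$, with new bases $p1,\ p3,\ q4,\ rp$:*
$$(p;1,2),\ (p;3,4),\ (q;2,3),\ (q;4,5),\ (r;1,2),\ (q;p,1),\ (r;p,3),\ (r;q,4),\ (5;p,r).$$

*Genera $(1,1,1,2,2,2,2,3)$, with new bases $q3,\ r1,\ p2,\ pq$:*
$$(p;1,2),\ (q;2,3),\ (r;1,3),\ (r;4,5),\ (p;q,3),\ (q;r,1),\ (r;p,2),\ (4;p,q),\ (5;p,q).$$

*Genera $(1,1,2,2,2,2,2,2)$, with new bases $q1,\ r2,\ pq,\ qr,\ 3p,\ rp$:*
$$(p;2,4),\ (q;1,5),\ (r;1,2),\ (p;q,1),\ (q;r,2),\ (3;p,q),\ (4;q,r),\ (r;p,3),\ (5;r,p). \qquad ∎$$

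The next lemma is the inductive step.

**Lemma 8.** Let $V=V'\sqcup Q$ with $|V'|=m$ and $|Q|=4$. Let $g:V\to\mathbb Z$ be a function whose values on $Q$ differ by at most one, with $g(Q)\ge7$. Suppose that a scheme on $V'$ has genus function $g'$, where
$$g-2\le g'\le g\ \text{ on }V',\qquad g(V)=g'(V')+2m+3 .$$
Then this scheme extends to a scheme on $V$ with genus function $g$.

*Proof.* Place $Q$ above $V'$ in the order. Name its elements $p,q,r,s$ so that one of the following cases holds. The lower bounds on $a$ come from $g(Q)\ge7$.

| Case | $(g(p),g(q),g(r),g(s))$ | size of $A$ | size of $B$ |
|---|---|---|---|
| 1 | $(a,a,b,b)$, with $a\ge2$ and $b\in\{a,a+1\}$ | $2a-1$ | $2b-2$ |
| 2 | $(a,a,a,a+1)$, with $a\ge2$ | $2a-1$ | $2a-1$ |
| 3 | $(a+1,a,a+1,a+1)$, with $a\ge1$ | $2a$ | $2a$ |

The function $u=g'-g+2$ on $V'$ takes values in $\{0,1,2\}$, and $u(V')=g(Q)-3$. In each row, the two sizes have sum $g(Q)-3$ and differ by at most one. So there are subsets $A,B\subset V'$ of these sizes with $\mathbf 1_A+\mathbf 1_B=u$. To obtain them, put the vertices with $u=2$ in both sets, and divide those with $u=1$ as evenly as possible.

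Let $\mathcal W$ be the list of the handles
$$(w;p,q)\ \text{ for } w\in V'\setminus A,\qquad (w;r,s)\ \text{ for } w\in V'\setminus B .$$
Each $w\in V'$ owns $2-u(w)=g(w)-g'(w)$ of these, as required.

For $v\in Q$ and a subset $C\subset V'$ of even size, let $[v;C]$ denote the list of handles $(v;w,w')$ given by any partition of $C$ into pairs $\{w,w'\}$. Choose distinct $x,y\in A$.

*Case 1.* Use the list
$$[p;A\setminus\{x\}],\ \ [q;A\setminus\{y\}],\ \ [r;B],\ \ [s;B],$$
$$(p;q,x),\ \ (s;p,q),\ \ (r;s,p),\ \ \mathcal W,\ \ (q;r,y).$$
The new bases are $qx,\ pq,\ sp,\ rs,\ ry$. The edge $ry$ occurs in $[r;B]$ if $y\in B$, and in $(y;r,s)$ otherwise.

*Case 2.* Since $|B|\ge3$, we can choose $z\in B\setminus\{x,y\}$. Choose $z'\in B\setminus\{z\}$, taking $z'=y$ if $y\in B$. Use the list
$$[p;A\setminus\{x\}],\ \ [q;A\setminus\{y\}],\ \ [r;B\setminus\{z\}],\ \ [s;B\setminus\{z'\}],$$
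$$(p;q,x),\ \ (s;r,z'),\ \ (s;p,q),\ \ \mathcal W,\ \ (q;r,y),\ \ (r;p,z).$$
The new bases are $qx,\ rz',\ pq,\ sr,\ ry,\ pz$. The edge $ry$ equals $rz'$ if $y\in B$, and occurs in $(y;r,s)$ otherwise. The edge $pz$ occurs in $[p;A\setminus\{x\}]$ if $z\in A$, and in $(z;p,q)$ otherwise.

*Case 3.* Use the list
$$[p;A\setminus\{x,y\}],\ \ [q;A],\ \ [r;B],\ \ [s;B],$$
$$(p;q,x),\ \ (s;p,q),\ \ (r;s,q),\ \ \mathcal W,\ \ (p;r,y).$$
The new bases are $qx,\ pq,\ sq,\ rs,\ ry$. The edge $ry$ occurs as in Case 1.

In every case, each of the six edges inside $Q$ is used once. The edges from $p,q$ to $A$ and from $r,s$ to $B$ are used once, by handles with owner in $Q$. The remaining edges between $Q$ and $V'$ are used once, by $\mathcal W$. Each base occurs before it is needed, and distinct new bases lie in distinct handles. So Lemma 6 applies. Counting the handles owned by $p,q,r,s$ gives the values in the table. ∎

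## 5. Sufficiency

### 5.1. Admissible functions

Let $f:\mathbb Z_{\ge0}\to\mathbb Z$ be convex and nondecreasing, with $f(0)=0$. Call a function $g:V\to\mathbb Z$ *$f$-admissible* if $g(I)\ge f(|I|)$ for every $I\subset V$. Call it *$f$-minimal* if in addition $g(V)=f(|V|)$.

The next lemma is a standard supermodularity argument.

**Lemma 9.** Let $g$ be $f$-admissible. Let $\ell\le g$ be an integer-valued function such that
$$f(|I|)+\ell(V\setminus I)\le f(|V|)\qquad\text{for all }I\subset V .$$
Then there is an $f$-minimal function $g'$ with $\ell\le g'\le g$. In particular, this holds for $\ell=0$.

*Proof.* Among the $f$-admissible functions between $\ell$ and $g$, choose $g'$ with the least sum. Call $I$ *tight* if $g'(I)=f(|I|)$. The empty set is tight. If $I$ and $J$ are tight, then admissibility and convexity give
$$g'(I\cup J)\le f(|I|)+f(|J|)-f(|I\cap J|)\le f(|I\cup J|),$$
so $I\cup J$ is tight.

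Let $I$ be the largest tight set. At a vertex outside $I$ we have $g'=\ell$, since otherwise we could lower $g'$ there by one. Hence
$$g'(V)=f(|I|)+\ell(V\setminus I)\le f(|V|). \qquad ∎$$

Define $f_0(0)=f_0(1)=0$ and
$$f_0(k)=\Bigl\lfloor\frac{k(k-1)}4\Bigr\rfloor+1\quad(k\ge2),\qquad f_1(k)=\max\Bigl\{k,\Bigl\lceil\frac{k(k-1)}4\Bigr\rceil\Bigr\}\quad(k\ge0).$$
A sequence with $g_1=0$ satisfies the conditions of Theorem A exactly when it is $f_0$-admissible. A sequence with $g_1\ge1$ does so exactly when it is $f_1$-admissible.

The differences $f(k)-f(k-1)$, for $k=1,2,\dots$, are
$$\begin{aligned}
f_0:&\quad 0,1\mid 1,2,2,2\mid 3,4,4,4\mid 5,6,6,6\mid\cdots\\
f_1:&\quad 1,1,1,1,1,3,3,3\mid 4,5,5,5\mid 6,7,7,7\mid\cdots .
\end{aligned}$$
So both functions are convex and nondecreasing. We also have
$$f(k+4)=f(k)+2k+3\qquad\text{if } f=f_0,\ k\ge2,\ \text{ or if } f=f_1,\ k\ge5. \tag{4}$$

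### 5.2. The induction

**Proposition 10.** Let $|V|=n$, and suppose that one of the following holds.

- *Case 0:* $n\equiv2\pmod4$, and $g$ is $f_0$-minimal and takes the value $0$.
- *Case 1:* $n\equiv0\pmod4$, $n\ge8$, and $g$ is $f_1$-minimal.

Then $g$ is the genus function of a scheme, for a suitable order on $V$.

*Proof.* Let $f$ be $f_0$ or $f_1$, according to the case. Every vertex $v$ satisfies
$$g(v)=f(n)-g(V\setminus\{v\})\le f(n)-f(n-1)=n/2-1. \tag{5}$$

If $n=2$ in Case 0, then $g=(0,1)$, which is realized by the core of type 0. If $n=8$ in Case 1, the values of $g$ lie in $\{1,2,3\}$ and have sum $14$. Up to order, the only possibilities are the four sequences of Lemma 7.

Now let $n=m+4$ be larger. We will find a four-element set $Q\subset V$ on which the values of $g$ differ by at most one, such that $g(Q)\ge7$ and
$$g(I)+g(Q)\ge f(|I|)+2|I|+3\qquad\text{for all } I\subset V\setminus Q. \tag{6}$$

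*Choice of $Q$ in Case 0.* Exactly one value of $g$ is zero, since $f_0(2)=1$. By (5), the other $n-1$ values lie in the $(n-2)/4$ sets
$$\{1,2\},\ \{3,4\},\ \dots,\ \{n/2-2,\ n/2-1\}.$$
One of these sets contains the values of at least five vertices. Let $Q$ consist of four of those vertices with the largest values.

At most two vertices have value $1$, since one has value $0$ and $f_0(4)=4$. So at most one vertex of $Q$ has value $1$, and $g(Q)\ge7$.

Admissibility gives $g(I)+g(Q)\ge f_0(|I|+4)$. Inequality (6) follows from (4) when $|I|\ge2$, and from $f_0(4)=4$ and $f_0(5)=6$ when $|I|\le1$.

*Choice of $Q$ in Case 1.* Here $n\ge12$. For any four-element set $Q$, admissibility and (4) give (6) when $|I|\ge5$. When $|I|=k\le4$, inequality (6) reads
$$g(I)+g(Q)\ge3k+3 .$$

Consider the $(n-8)/4$ sets
$$\{4,5\},\ \{6,7\},\ \dots,\ \{n/2-2,\ n/2-1\}.$$
If one of them contains the values of four vertices, let $Q$ consist of four such vertices. Then $g(Q)\ge16$, which suffices.

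Otherwise, at least $n-3(n-8)/4\ge9$ vertices have value at most $3$. List the values as $g_1\le\dots\le g_n$, and let $Q$ consist of the vertices in positions $6,7,8,9$. We have $g_9\le3$. We also have $g_6\ge2$, because $f_1(6)=8$. So the values on $Q$ differ by at most one, and $g(Q)\ge8$. For $|I|=k\le4$,
$$g(I)+g(Q)\ \ge\ (g_1+\dots+g_9)-(g_{k+1}+\dots+g_5)\ \ge\ 18-3(5-k)=3k+3 .$$

*The inductive step.* Put $V'=V\setminus Q$. By (4), $g(V)=f(m)+2m+3$. Let $\ell=g-2$ on $V'$. For $I\subset V'$, inequality (6) gives
$$\begin{aligned}
\ell(V'\setminus I)&=f(m)+2m+3-g(I)-g(Q)-2(m-|I|)\\
&\le f(m)-f(|I|).
\end{aligned}$$
By Lemma 9, there is an $f$-minimal function $g'$ on $V'$ with $g-2\le g'\le g$. In Case 0, the vertex with value $0$ lies in $V'$, and $g'$ also vanishes there.

By induction, $g'$ is the genus function of a scheme on $V'$. Lemma 8 extends this to a scheme with genus function $g$. ∎

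### 5.3. Proofs of the main results

*Proof of Theorem A.* Necessity was proved in Section 2. Suppose that $g=(g_1,\dots,g_n)$ satisfies the inequalities. Put $f=f_0$ if $g_1=0$, and $f=f_1$ otherwise, so that $g$ is $f$-admissible.

Choose $n'\ge\max(n,8)$, with $n'\equiv2\pmod4$ if $f=f_0$ and $n'\equiv0\pmod4$ if $f=f_1$. Append $n'-n$ entries equal to $f(n')$. The resulting function $\tilde g$ is $f$-admissible.

By Lemma 9, there is an $f$-minimal function $g'$ with $0\le g'\le\tilde g$. If $g_1=0$, then $g'$ also takes the value $0$. Proposition 10 and Theorem 3 give an abelian surface link with genera $g'$.

Delete the $n'-n$ extra components. Then take connected sums with standard tori to raise the remaining genera to $g_1,\dots,g_n$. The link remains abelian. ∎

*Proof of Corollary B.* By Theorem A and Lemma 9, $\gamma(n)=\min\{f_0(n),f_1(n)\}$. For $n=1,2,3,4$ this equals $0,1,2,4$. For $n\ge5$ it equals $\lceil n(n-1)/4\rceil$. This proves parts 1 and 2. Part 3 is Theorem A for a constant sequence. ∎

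## 6. Ribbon links and triple linking

Ito and Nakamura [5] constructed ribbon abelian surface links of total genus $\binom n2$. The following result shows that their examples are optimal among ribbon links. It also shows that every abelian link of smaller total genus has a nonzero triple linking number.

**Proposition 11.** For integers $0\le g_1\le\dots\le g_n$, the following are equivalent.

(a) They are the genera of a ribbon abelian surface link.

(b) They are the genera of an abelian surface link whose triple linking numbers all vanish.

(c) $g_1+\dots+g_k\ge\binom k2$ for every $k$.

*Proof.* (a)⇒(b). A ribbon link has a diagram without triple points, and triple linking numbers are signed counts of triple points [2].

(b)⇒(c). For $j\ne i$, let $v_{ij}=\operatorname{lk}(\,\cdot\,,\Sigma_j)\in H^1(\Sigma_i)$. This class is dual to the intersection of $\Sigma_i$ with a Seifert hypersurface of $\Sigma_j$. Thus $\langle v_{ij}\cup v_{ik},[\Sigma_i]\rangle$ is, up to sign, the triple linking number $\operatorname{Tlk}_{j,i,k}$ as defined in [5].

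If these numbers vanish, the $v_{ij}$ span an isotropic subspace of $H^1(\Sigma_i;\mathbb Q)$, which has dimension at most $g_i$. By (2), the images under $\Phi$ of the rim tori of $\Sigma_i$ then span a subgroup of rank at most $g_i$. Since $\Phi$ is onto, $\sum_i g_i\ge\binom n2$. The same argument applies to every sublink.

(c)⇒(a). Landau's theorem [7] says that the out-degree functions of tournaments are exactly the $f$-minimal functions for $f(k)=\binom k2$. By Lemma 9, there is therefore a tournament in which vertex $i$ has out-degree at most $g_i$.

Start with a trivial link of $n$ spheres, whose group is free on meridians $x_1,\dots,x_n$. For each arc $i\to j$, attach a tube to the $i$-th component, using Lemma 1 with $\mu=x_i$ and $\mu'=x_jx_ix_j^{-1}$. The result is a ribbon link with group $\mathbb Z^n$. Connected sums with standard tori give the required genera. ∎

## References

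1. J. Boyle, *Classifying 1-handles attached to knotted surfaces*, Trans. Amer. Math. Soc. 306 (1988), 475–487.
2. J. S. Carter, S. Kamada, M. Saito and S. Satoh, *A theorem of Sanderson on link bordisms in dimension 4*, Algebr. Geom. Topol. 1 (2001), 299–310.
3. R. Fintushel and R. J. Stern, *Surfaces in 4-manifolds*, Math. Res. Lett. 4 (1997), 907–914.
4. J. A. Hillman, *2-Knots and their Groups*, Austral. Math. Soc. Lecture Series 5, Cambridge University Press, 1989.
5. T. Ito and I. Nakamura, *On surface links whose link groups are abelian*, Math. Proc. Cambridge Philos. Soc. 157 (2014), 63–77; erratum, same journal (2015). Corrected version: arXiv:1302.2290.
6. P. Kirk and C. Livingston, *The Hausmann–Weinberger 4-manifold invariant of abelian groups*, Proc. Amer. Math. Soc. 133 (2005), 1537–1546.
7. H. G. Landau, *On dominance relations and the structure of animal societies. III. The condition for a score structure*, Bull. Math. Biophys. 15 (1953), 143–148.
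8. I. Nakamura, *Showing distinctness of surface links by taking 2-dimensional braids*, arXiv:1403.3165. (Related work: there are infinitely many abelian links of two tori.)
9. I. Nakamura, *Surface links with free abelian groups*, J. Math. Soc. Japan 66 (2014), 247–256.
10. R. S. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960), 274–277.
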